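\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Pp}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The exit problem without transversality]{The Diffusion Exit Problem in the Levinson Case without Transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study the exit problem for a flow perturbed by white noise of size $\eps$, when the unperturbed orbit reaches the boundary in finite time but not necessarily transversally. For contacts of finite order we find the joint scaling limit of the exit time and the exit point. We show that it holds in total variation, for possibly degenerate noise, with the optimal rate $\eps^{1/(2k-1)}$, where $k$ is the largest order of contact. For elliptic noise and arbitrary contact, we show that the exit distribution is within $O(\eps\sqrt{\log(1/\eps)})$ of that of the linearized process, and that this rate is also optimal.
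\end{abstract}

\maketitle

\section{Introduction}

How a dynamical system with small noise leaves a domain is a classical question, see \cite{FW}. Exit distributions represent solutions of singularly perturbed boundary value problems. They are also the basic ingredient in the analysis of systems visiting several domains in succession, such as noisy heteroclinic networks \cite{Bak}.

In the Levinson case \cite{Lev}, the unperturbed orbit crosses the boundary transversally after a finite time. The fluctuations of the exit time and exit point are then Gaussian \cite[Chapter 2, Theorem 2.3]{FW}. Almada Monter and Bakhtin \cite{AB} obtained the scaling limit when the drift and the initial condition are perturbed as well, each on its own scale. Their theorem was carried over to multiscale diffusions in \cite{AS} and to conditioned diffusions in \cite{BS}. These results assume transversality and give no rate of convergence.

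The work on tangential contact that we know of concerns quadratic tangency. The probability that Brownian motion crosses a sharply curved boundary has a cube root correction, see \cite{Bar,DS,Gro}. Szczegot \cite{Sz} considered density dependent Markov chains whose mean path touches the boundary several times, and expanded the exit probability into a Gaussian term and a correction of that type. So the Gaussian exit probabilities below, and the exponent $1/3$ for quadratic contact, have precedents.

In this paper we remove the transversality assumption from the theorem of \cite{AB}, and we approximate the entire joint law of the exit time and exit point in total variation, with optimal rates. For contacts of order at most $k$ the limit is explicit and the rate is $\eps^{1/(2k-1)}$. This includes a bound of order $\eps$ in the transversal case. With no assumption on the contact, the exit law is approximated by that of the linearized process, and the optimal rate turns out to be $\eps\sqrt{\log(1/\eps)}$.

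The proof of the first rate uses a boundary layer corrector of the usual kind, related to the tangent approximation \cite{Ler}, and Watanabe's expansion \cite{Wat}. For the second we adapt the entropy method of \cite{BRS} to killed processes. The example showing that the logarithm is necessary was suggested by the singular caloric measures of Kaufman and Wu \cite{KW}.

Section~\ref{sec:main} contains the statements, and Section~\ref{sec:dirichlet} an application to the Dirichlet problem. The theorems are proved in Sections~\ref{sec:finite}--\ref{sec:lower}, apart from two lemmas treated in Section~\ref{sec:aux}.

\section{Main results}\label{sec:main}

As in \cite{AB}, let $X_\eps$ solve the It\^o equation in $\R^d$
\[
dX_\eps=\bigl(b(X_\eps)+\eps^{\alpha_1}\Psi_\eps(X_\eps)\bigr)dt+\eps\sigma(X_\eps)dW,\qquad X_\eps(0)=x_0+\eps^{\alpha_2}\xi_\eps .
\]
Here $\alpha_1,\alpha_2>0$, and $b,\sigma$ are $C^2$ and bounded together with their derivatives. The Lipschitz vector fields $\Psi_\eps$ converge uniformly to a Lipschitz field $\Psi_0$. The vectors $\xi_\eps$ converge in distribution to $\xi_0$, and all of them are independent of the Wiener process $W$. Let $\gamma$ be the orbit $\dot\gamma=b(\gamma)$, $\gamma(0)=x_0$. Put $\alpha=\alpha_1\wedge\alpha_2\wedge1$ and define $\phi_0$ by $\phi_0(0)=\one_{\{\alpha_2=\alpha\}}\xi_0$ and
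\[
d\phi_0=\bigl(Db(\gamma)\phi_0+\one_{\{\alpha_1=\alpha\}}\Psi_0(\gamma)\bigr)dt+\one_{\{\alpha=1\}}\sigma(\gamma)dW .
\]
Let $M$ be a $C^2$-hypersurface, closed as a subset of $\R^d$, and let $\tau_\eps=\inf\{t\ge0:X_\eps(t)\in M\}$. We fix a time horizon $T_*$.

We first describe contacts of finite order. Suppose that on $[0,T_*]$ the orbit meets $M$ exactly at times $0<T_1<\dots<T_n<T_*$. Near $z_j=\gamma(T_j)$ write $M=\{F_j=0\}$ with $\nabla F_j(z_j)\neq0$. We assume that, for a suitable choice of the sign of $F_j$,
\begin{equation}\label{eq:contact}
F_j(\gamma(T_j+s))=c_j(-s)^{k_j}(1+o(1)),\quad s\to0,
\end{equation}
with $c_j>0$ and an integer $k_j\ge1$, the order of contact. The orbit crosses $M$ if $k_j$ is odd. Decreasing $T_*$, we may assume that $k_1,\dots,k_{n-1}$ are even. The setting of \cite{AB} is $n=1$, $k_1=1$. If $b$ and $M$ are analytic and $x_0\notin M$, all contacts are isolated and of finite order.

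Let $\pi_j$ be any linear projection onto $T_{z_j}M$, and fix a small $r>0$. The rescaled exit data are
\[
\Ec_\eps=\Bigl(j,\ \frac{\tau_\eps-T_j}{\eps^{\alpha/k_j}},\ \frac{\pi_j\bigl(X_\eps(\tau_\eps)-\gamma(\tau_\eps)\bigr)}{\eps^{\alpha}}\Bigr)\quad\text{if }|\tau_\eps-T_j|\le r .
\]
If there is no such $j$, then $\Ec_\eps$ takes an isolated value $\partial$. For exits near $z_j$, these data determine $(\tau_\eps,X_\eps(\tau_\eps))$.

To define the limit, we put
\[
N_j(t)=\nabla F_j(\gamma(t))\cdot\phi_0(t),\qquad N_j=N_j(T_j).
\]
Let $J$ be the first $j$ such that $k_j$ is odd or $N_j<0$. Let $\Theta$ be the smallest real root of $c_J(-\theta)^{k_J}+N_J=0$, and
\[
\Ec_0=\bigl(J,\ \Theta,\ \pi_J\phi_0(T_J)\bigr).
\]
If there is no such $j$, we set $\Ec_0=\partial$.

\begin{theorem}\label{thm:weak}
Assume \eqref{eq:contact}, and let $\Pp\{N_j=0\}=0$ whenever $k_j$ is even. Then $\Ec_\eps\to\Ec_0$ in distribution. If $\xi_\eps\to\xi_0$ in probability or $\alpha_2>\alpha$, the convergence holds in probability.
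\end{theorem}

For $n=k_1=1$ and $\pi_1$ the projection along $b(z_1)$, this is Theorem~1 of \cite{AB}.

We turn to the distance $\dtv(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$, which we also apply to random elements through their laws. From now on the perturbations are on the scale of the noise:
\begin{equation}\label{eq:G}
\alpha_1=\alpha_2=1,\qquad \Psi_\eps=\Psi\text{ is bounded},\qquad \xi_\eps=\xi\text{ is nonrandom}.
\end{equation}
This includes $\Psi=0$ and $\xi=0$. The process $\phi_0$ is now Gaussian.

\begin{theorem}\label{thm:rate}
Assume \eqref{eq:contact} and \eqref{eq:G}. Let $M$ be $C^\infty$, and let $b,\sigma,\Psi$ be $C^\infty$ with bounded derivatives. Suppose that for each $j\le n$ the vector $(N_1,\dots,N_{j-1},\phi_0(T_j))$ has nonsingular covariance. Let $k=\max_jk_j$. Then
\[
\dtv(\Ec_\eps,\Ec_0)\le C\eps^{1/(2k-1)} .
\]
If $k\ge2$ and $\sigma(z_j)^*\nabla F_j(z_j)\ne0$ for some $j$ with $k_j=k$, then also
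\[
\dtv(\Ec_\eps,\Ec_0)\ge c\,\eps^{1/(2k-1)}
\]
for some $c>0$ and all small $\eps$.
\end{theorem}

\begin{remark}\rm
For one contact, the covariance condition only asks that $\phi_0(T_1)$ have a density. The condition holds if all $\sigma(z_j)$ are invertible. It also holds for Langevin equations, where the noise is degenerate and may be tangent to $M$.
\end{remark}

\begin{remark}\rm
For $n=k=1$, the normalization $\eps^{-1}(\tau_\eps-T_1,\pi_1(X_\eps(\tau_\eps)-z_1))$ of \cite{AB} differs from ours by a shear $(\theta,y)\mapsto(\theta,y+O(\eps\theta^2))$. This changes a nondegenerate Gaussian law by $O(\eps)$, so the rate $\eps$ holds for that normalization too. The rate is attained for $X_\eps(t)=t+\eps W(t)$ and $M=\{1\}$. Indeed, the inverse Gaussian formula gives $\Pp\{\tau_\eps\le1\}=\frac12+\frac{\eps}{2\sqrt{2\pi}}+o(\eps)$.
\end{remark}

Next we drop \eqref{eq:contact}. The orbit may now touch $M$ to infinite order, touch it infinitely often, or run along it. Let $M$ be the boundary of a bounded domain $D$. For a path $X$ with exit time $\tau$ from $D$, put $\Zc(X)=(\tau\wedge T_*,X(\tau\wedge T_*))$. We compare $X_\eps$ with the Gaussian process $Y_\eps=\gamma+\eps\phi_0$ through
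\[
\Delta_\eps=\dtv\bigl(\Zc(X_\eps),\Zc(Y_\eps)\bigr).
\]
For multiplicative noise the path laws of $X_\eps$ and $Y_\eps$ are in general mutually singular, so Girsanov's theorem gives no bound on $\Delta_\eps$.

\begin{theorem}\label{thm:any}
Assume \eqref{eq:G}. Let $M=\partial D$ be $C^3$ and $\sigma\sigma^*$ be uniformly positive definite. If $X_\eps(0)\in D$, $\dist(X_\eps(0),M)\ge\eps^2$, and $\eps\le\eps_0$, then
\[
\Delta_\eps\le C\eps\sqrt{\log(1/\eps)} .
\]
The constants $C,\eps_0>0$ depend only on $D$, $T_*$, the ellipticity constant, and bounds on $|\xi|$, the $C^2$-norms of $b,\sigma$, and the Lipschitz norm of $\Psi$.
\end{theorem}

This rate cannot be improved, even for fixed smooth data.

\begin{theorem}\label{thm:lower}
Let $d=2$, $T_*=1$, $\Psi=0$, $x_0=\xi=0$. There are $C^\infty$ coefficients $b,\sigma$ as in Theorem~\ref{thm:any} with the following property. For every positive function $\omega$ with $\omega(\eps)\to0$ as $\eps\to0$, there is a bounded $C^\infty$ domain $D\ni x_0$ such that
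\[
\limsup_{\eps\to0}\frac{\Delta_\eps}{\omega(\eps)\,\eps\sqrt{\log(1/\eps)}}=\infty .
\]
\end{theorem}

\begin{remark}\rm
For $\alpha<1$ the limit $\Ec_0$ may be nonrandom, and then one cannot expect convergence to it in total variation. Theorem~\ref{thm:any} remains useful for all $\alpha_1,\alpha_2$ because it is uniform in the data. If the $\Psi_\eps$ are bounded in $C^2$, one conditions on $\xi_\eps$ and includes $\eps^{\alpha_1}\Psi_\eps$ in $b$.
\end{remark}

\section{The Dirichlet problem along a grazing characteristic}\label{sec:dirichlet}

Let $D$ be a bounded smooth domain, $b,\sigma$ smooth, and $\sigma$ nondegenerate. Take $\Psi=0$ and $\xi=0$. For a Lipschitz function $f$ on $M=\partial D$, let $u_\eps$ solve
\[
\tfrac{\eps^2}{2}\sigma\sigma^*:D^2u_\eps+b\cdot\nabla u_\eps=0\ \text{ in }D,\qquad u_\eps=f\ \text{ on }M .
\]

\begin{corollary}
If $x_0\in D$, \eqref{eq:contact} holds, and $k_n$ is odd, then
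\[
u_\eps(x_0)=\sum_{j=1}^n\Pp\{J=j\}f(z_j)+O\bigl(\eps^{1/(2k-1)}\bigr).
\]
\end{corollary}

\begin{proof}
We have $u_\eps(x_0)=\E f(X_\eps(\tau_\eps))$. If $|\tau_\eps-T_j|\le r$, then
\[
|f(X_\eps(\tau_\eps))-f(z_j)|\le C|\tau_\eps-T_j|+C\sup_{t\le T_*}|X_\eps(t)-\gamma(t)| .
\]
The last term has mean $O(\eps)$. The preceding one is a bounded function of $\Ec_\eps$, so by Theorem~\ref{thm:rate} its mean is $O(\eps^{1/(2k-1)}+\eps^{1/k})$. It remains to apply Theorem~\ref{thm:rate} to the first component of $\Ec_\eps$.
\end{proof}

For $n=2$ both weights equal $1/2$. For $n=3$ the first is $1/2$ and the second is $(2\pi)^{-1}\arccos\operatorname{Corr}(N_1,N_2)$, so the outcomes at successive contacts are in general dependent.

\section{Proof of Theorems~\ref{thm:weak} and~\ref{thm:rate}}\label{sec:finite}

Near $T_j$, the rescaled distance to $M$ is a polynomial in rescaled time plus a random shift that is almost constant. This gives Theorem~\ref{thm:weak}. For Theorem~\ref{thm:rate} we write down an approximate density of the killed process and estimate its residual in $L^1$.

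We take $r$ so small that the windows $[T_j-r,T_j+r]$ are disjoint subsets of $(0,T_*)$, and the last factor in \eqref{eq:contact} lies in $[1/2,2]$ for $|s|\le r$.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
By \cite[Lemma 5]{AB}, $\eps^{-\alpha}(X_\eps-\gamma)\to\phi_0$ in distribution in $C[0,T_*]$, and in probability under either additional condition. By Skorokhod's representation, or by passing to subsequences, we may assume that this convergence is almost sure. For small $\eps$ there are then no visits to $M$ in $[0,T_*]$ outside the windows. Uniformly in $|s|\le r$,
\[
\eps^{-\alpha}F_j(X_\eps(T_j+s))=\eps^{-\alpha}F_j(\gamma(T_j+s))+N_j(T_j+s)+o(1).
\]
Hence every zero of the left side has the form $s=\eps^{\alpha/k_j}\theta$ with $\theta=O(1)$. As a function of $\theta$, the right side converges locally uniformly to $c_j(-\theta)^{k_j}+N_j$. This polynomial has no real root if $k_j$ is even and $N_j>0$. Otherwise, almost surely, it changes sign at its smallest root. This identifies the limits of the first two components of $\Ec_\eps$. The third then converges by the continuity of $\phi_0$.
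\end{proof}

For the rest of the section we work under the assumptions of Theorem~\ref{thm:rate}, and put
\[
\ell_j=\eps^{1/(2k_j-1)},\qquad \ell=\max_j\ell_j,\qquad h_j(t)=\eps^{-1}F_j(\gamma(t)).
\]
The standard moment bounds for $X_\eps-\gamma=O(\eps)$ and $X_\eps-\gamma-\eps\phi_0=O(\eps^2)$ give an event $\Omega_\eps$ of probability $1-O(\eps)$ on which $\sup_{t\le T_*}|X_\eps-\gamma|\le\eps^{1/2}$ and
\begin{equation}\label{eq:good}
|\eps^{-1}F_j(X_\eps(t))-h_j(t)-N_j(t)|\le\eps^{1/2},\qquad |t-T_j|\le r,\ j\le n .
\end{equation}
Thus decreasing $r$ changes $\Ec_\eps$ only with probability $O(\eps)$, and we shall do so freely.

The first lemma is a standard consequence of Malliavin calculus. We prove it in Section~\ref{sec:aux}.

\begin{lemma}\label{lem:mall}
Let $U_0$ be a vector of affine functionals of $W$ with nonsingular covariance. If $U_\eps-U_0=O(\eps)$ in the Malliavin--Sobolev space $\mathbb D^{2,q}$ for every $q<\infty$, then $\dtv(U_\eps,U_0)=O(\eps)$.
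\end{lemma}

\begin{lemma}\label{lem:survive}
Let $H_j=\{N_i>0\text{ for all }i<j\}$. For $j\le n$, the events $H_j$ and $\{\tau_\eps>T_j-r\}$ differ by a set of probability $O(\ell)$. If $k_n$ is even, so do $H_{n+1}$ and $\{\tau_\eps>T_*\}$.
\end{lemma}

\begin{proof}
Let $k_i$ be even. It suffices to show that, up to probability $O(\ell_i)$, the process visits $M$ during the $i$-th window exactly when $N_i\le0$. Note that $N_i$ has a bounded density and $\eps^{1/2}\le\ell_i$. If $N_i<-\eps^{1/2}$, a visit occurs on $\Omega_\eps$ by \eqref{eq:good}.

For the converse, write the Gaussian regression $N_i(T_i+s)=\varrho(s)N_i+U(s)$, with the process $U$ independent of $N_i$. We have $|\varrho(s)-1|\le C|s|^{1/2}$, so $\varrho\ge1/2$ for small $r$. Doob's inequality gives $\E\sup_{|s|\le u}U(s)^2\le Cu$. If $N_i>0$ and a visit occurs on $\Omega_\eps$, then
\[
0<N_i\le2(\eps^{1/2}+U^*),\qquad U^*=\sup_{|s|\le r}\Bigl(|U(s)|-\frac{c_is^{k_i}}{2\eps}\Bigr).
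\]
By independence, this has probability at most $C(\eps^{1/2}+\E U^*)$. Consider the ranges $|s|\le\ell_i^2$ and $2^m\ell_i^2\le|s|\le2^{m+1}\ell_i^2$, $m\ge0$. Since $\ell_i^{2k_i}/\eps=\ell_i$ and $(x-y)_+\le x^2/y$ for $x,y>0$,
\[
\E U^*\le C\ell_i+C\sum_{m\ge0}\frac{2^m\ell_i^2}{2^{mk_i}\ell_i}\le C\ell_i .\qedhere
\]
\end{proof}

We now fix $j$ and write $T=T_j$, $h=h_j$, $v=-h'$, and $t_0=T-r$. Let $t_1=T$ if $k_j$ is even, and $t_1=T+r$ if $k_j$ is odd. For small $r$, on $[t_0,t_1]$,
\begin{equation}\label{eq:hv}
|h|\asymp\frac{|t-T|^{k_j}}{\eps},\qquad v\asymp\frac{|t-T|^{k_j-1}}{\eps},\qquad |v'|\le\frac{C|t-T|^{(k_j-2)_+}}{\eps}.
\end{equation}

The map $x\mapsto(F_j(x),\pi_j(x-z_j))$ has an invertible differential at $z_j$. Cutting off its nonlinear part outside a small ball, we get a diffeomorphism $\Xi$ of $\R^d$ onto $\R\times T_{z_j}M\cong\R^d$ with bounded derivatives. We write points of the image as $y=(y_1,\bar y)$. By It\^o's formula, $\Xi(X_\eps)$ has drift $\hat b+\eps\hat\Psi+\eps^2\hat\Psi_2$ and diffusion coefficient $\eps\hat\sigma$, where all four functions are smooth and bounded with their derivatives. Put
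\[
\hat\gamma=\Xi(\gamma),\qquad Z_\eps=\eps^{-1}\bigl(\Xi(X_\eps)-\hat\gamma\bigr),\qquad Z_0=D\Xi(\gamma)\phi_0 .
\]
The generator of $Z_\eps$ is $L=\frac12a:D^2+\beta\cdot\nabla$, where, with $x=\hat\gamma(t)+\eps y$,
\[
a(t,y)=\hat\sigma\hat\sigma^*(x),\qquad\beta(t,y)=\eps^{-1}\bigl(\hat b(x)-\hat b(\hat\gamma(t))\bigr)+\hat\Psi(x)+\eps\hat\Psi_2(x).
\]
The generator $L_0$ of $Z_0$ has coefficients $a(t,0)$ and $D\hat b(\hat\gamma)y+\hat\Psi(\hat\gamma)$.

On $\Omega_\eps$, during the window, $X_\eps\in M$ exactly when $\rho=y_1+h(t)$ vanishes at $y=Z_\eps(t)$. At an exit in this window, $\bar Z_\eps(\tau_\eps)$ is the third component of $\Ec_\eps$. Also, $Z_0(T)=(N_j,\pi_j\phi_0(T))$.

Define $p$ by $\Pp(H_j\cap\{Z_0(t)\in dy\})=p(t,y)dy$. For small $r$, the Gaussian vector $(N_1,\dots,N_{j-1},Z_0(t))$ is nondegenerate for $|t-T|\le r$. Hence $p$ is smooth, and it decays together with its derivatives faster than any power of $|y|$. Since $H_j$ is determined before time $t_0$, we have $\partial_tp=L_0^*p$.

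\begin{lemma}\label{lem:flux}
Let $Z$ be the diffusion with generator $L$, started at time $t_0$ from the subprobability density $p(t_0,\cdot)$. Let $\tau$ be the first time when $\rho\le0$. The law of $(\tau,\bar Z(\tau))$ on $\{t_0<\tau<t_1\}$ is within $C\ell_j$ in total variation of the measure
\[
\nu(dt,d\bar y)=v(t)\,p(t,-h(t),\bar y)\,dt\,d\bar y,\qquad t_0<t<t_1 .
\]
\end{lemma}

\begin{proof}
We must show that $|\E f(\tau,\bar Z(\tau))-\int f\,d\nu|\le C\ell_j$ for all functions $f\in C_c^\infty((t_0,t_1)\times\R^{d-1})$ with $|f|\le1$.

\emph{Regularization.} We replace $a$ by $a+\eta I$, by adding independent noise, and $h$ by $h-\delta$. It is enough to prove the bound uniformly in $\eta\in(0,\eps]$ and $\delta\in(0,1]$. Indeed, for the original process the passage time is monotone in $\delta$. By Fubini's theorem, almost every $\delta$ is almost surely a continuity point. For such $\delta$ the passage times converge as $\eta\to0$, since the paths converge uniformly in probability. As $\delta\downarrow0$, the passage times increase to $\tau$, and $\int f\,d\nu$ is continuous in $\delta$. We keep the notation $a,h,\rho,L$ for the regularized objects.

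\emph{The approximate density.} Let $\tilde v=v$ if $k_j=1$, and $\tilde v=v\vee\ell_j^{-1}$ if $k_j\ge2$. Then $\tilde v\ge1$ for small $\eps$. On $\{\rho\ge0\}$ define
\[
q(t,\bar y)=a_{11}(t,-h(t),\bar y),\quad\kappa=\frac{2\tilde v}{q},\quad\lambda=\kappa\rho,\quad E=e^{-\lambda},\quad G=p\,(1-E).
\]
The function $u(t,y)=\E_{t,y}f(\tau,\bar Z(\tau))$ solves $(\partial_t+L)u=0$, equals $f$ on $\{\rho=0\}$, and vanishes at time $t_1$. The problem is uniformly parabolic, so $u$ is smooth up to the boundary with bounded derivatives. On $\{\rho=0\}$ we have $G=0$ and $\frac12a_{11}\partial_1G=\tilde vp$. With $\Rc=\partial_t-L^*$, Green's formula gives
\begin{equation}\label{eq:green}
\int_{\rho>0}(Gu)(t_0,y)\,dy=\iint\tilde v(t)\,p(t,-h(t),\bar y)f\,d\bar y\,dt-\iint_{\rho>0}u\,\Rc G\,dy\,dt .
\end{equation}
Since $h(t_0)\asymp1/\eps$ and $\kappa\ge c>0$, the left side is $\E f(\tau,\bar Z(\tau))+O(\eps)$.

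\emph{The residual.} Let $B$ be the first order coefficient of $L^*$, so that $|B|\le C(1+|y|)$. We have
\[
\Rc G=(1-E)\Rc p-p\bigl(\partial_tE-\tfrac12a:D^2E-B\cdot\nabla E\bigr)+a\nabla p\cdot\nabla E .
\]
The coefficients of $L^*$ and $L_0^*$ differ by at most $C\eps(1+|y|)^2$, so $\|\Rc p\|_{L^1}\le C\eps$.

The function $q-\eta$ is the squared norm of the first row of $\hat\sigma$ at a boundary point. Therefore, for $i,l\ge2$,
\[
q+|\partial_tq|+|\partial_{il}q|\le C,\qquad|\partial_iq|\le C\sqrt q,\qquad|a_{11}-q|\le C\rho .
\]
From $\tilde v\ge1$ we get $\kappa\ge2/q\ge c$ and $\rho\le q\lambda$. Hence
\[
|a_{1i}|\le C\sqrt{a_{11}}\le C\sqrt q\,(1+\lambda),\qquad|\partial_i\kappa|\le C\kappa/\sqrt q,\qquad|\partial_{il}\kappa|\le C\kappa/q .
\]
Differentiating $E$, we obtain
\[
|\nabla E|+|a_{1i}\partial_{1i}E|+|\partial_{il}E|\le C\kappa(1+\lambda)^2E
\]
and, because $\frac12q\kappa^2=\kappa\tilde v$,
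\[
\partial_tE-\tfrac12a_{11}\partial_{11}E=\Bigl[\kappa(v-\tilde v)-\tfrac12(a_{11}-q)\kappa^2-\lambda\frac{\tilde v'}{\tilde v}+\lambda\frac{\partial_tq}{q}\Bigr]E .
\]
Here $|a_{11}-q|\kappa^2\le C\kappa\lambda$, $1/\tilde v\le C\kappa/\tilde v^2$, and $1/q\le\kappa$. Thus
\[
|\Rc G|\le|\Rc p|+C\Bigl(1+|v-\tilde v|+\frac{|\tilde v'|}{\tilde v^2}\Bigr)\frac{\kappa(1+\lambda)^2e^{-\lambda}}{(1+|y_1|)^2(1+|\bar y|)^d}.
\]
We use $1+|h|\le C(1+|y_1|)(1+\lambda)$ and integrate first in $y_1$, with $\kappa\,dy_1=d\lambda$. This gives
\[
\iint_{\rho>0}|\Rc G|\le C\eps+C\int_{t_0}^{t_1}\Bigl(\frac1{(1+|h|)^2}+|v-\tilde v|+\frac{|\tilde v'|}{\tilde v^2}\Bigr)dt .
\]

By \eqref{eq:hv}, the first term in the integral contributes $O(\eps^{1/k_j})=O(\ell_j)$. If $k_j=1$, the second vanishes and the third is $O(\eps)$. Let $k_j\ge2$. Then $v\ne\tilde v$ only for $|t-T|\le C\ell_j^2$, so $\int|v-\tilde v|\le C\ell_j$. Also, $\tilde v'\neq0$ only for $|t-T|\ge c\ell_j^2$, so
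\[
\int\frac{|\tilde v'|}{\tilde v^2}\,dt\le C\int_{c\ell_j^2}^\infty\eps s^{-k_j}ds\le C\ell_j .
\]
Finally, replacing $\tilde v$ by $v$ in the boundary term of \eqref{eq:green} costs $O(\ell_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Treat $\eps$ as an additional, constant, coordinate of the equation. Solutions of equations with smooth coefficients depend smoothly on the initial point in every $\mathbb D^{2,q}$, see \cite{Wat}. Hence $Z_\eps(t_0)-Z_0(t_0)=O(\eps)$ in these spaces. Apply Lemma~\ref{lem:mall} to $(N_1,\dots,N_{j-1},Z_\eps(t_0))$, and use Lemma~\ref{lem:survive}. It follows that the law of $Z_\eps(t_0)$ on $\{\tau_\eps>t_0\}$ is within $C\ell$ of $p(t_0,y)dy$. By the Markov property and Lemma~\ref{lem:flux}, the law of $(\tau_\eps,\bar Z_\eps(\tau_\eps))$ on $\{t_0<\tau_\eps<t_1\}$ is within $C\ell$ of $\nu$.

Let $h_0(t)=c_j(T-t)^{k_j}/\eps$ and $v_0=-h_0'$. The substitution $N_j=-h_0(t)$ shows that the law of $(T+\eps^{1/k_j}\Theta,\pi_j\phi_0(T))$ on $\{J=j\}$ has density $v_0(t)p(T,-h_0(t),\bar y)$. Here $t<T$ if $k_j$ is even, and $t\in\R$ otherwise. Its mass outside $(t_0,t_1)$ is $O(\eps)$. Inside, $h/h_0$ and $v/v_0$ are $1+O(|t-T|)$. So this density differs from that of $\nu$ by at most
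\[
C|t-T|\,v_0\,(1+|h_0|)^{-3}(1+|\bar y|)^{-d}.
\]
Since $|t-T|=(\eps|h_0|/c_j)^{1/k_j}$, the integral of this bound is $O(\eps^{1/k_j})$.

Thus $\Pp\{\Ec_\eps\in A\}\ge\Pp\{\Ec_0\in A\}-C\ell$ for every Borel set $A$ of triples with first component $j$. By Lemma~\ref{lem:survive}, the same holds for $A=\{\partial\}$. Summing these inequalities proves the upper bound.

For the lower bound, take $j$ as in the statement, so that $\eps^{1/2}=o(\ell)$. Let $A$ be the set of triples whose first component is less than $j$, or equals $j$ with a nonpositive second component. Then
\[
\Pp\{\Ec_0\in A\}=\Pp\Bigl\{\min_{i\le j}N_i\le0\Bigr\},\qquad\Pp\{\Ec_\eps\in A\}=\Pp\{\tau_\eps\le T_j\}+O(\eps).
\]
Choose $K$ with $h_j(T_j-\ell^2)\le K\ell$, and put $\zeta=(N_j(T_j-\ell^2)-N_j)/\ell$. By \eqref{eq:good}, on $\Omega_\eps$ each of the two disjoint events
\[
\Bigl\{\min_{i\le j}N_i<-\eps^{1/2}\Bigr\},\qquad\{N_i>0\text{ for }i<j,\ \ 0<N_j<\ell,\ \ \zeta<-K-2\}
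\]
implies $\tau_\eps\le T_j$. The first has probability $\Pp\{\Ec_0\in A\}-O(\eps^{1/2})$. The Gaussian vector $(N_1,\dots,N_j,\zeta)$ converges in law to a vector whose last entry is independent of the others and has variance $|\sigma(z_j)^*\nabla F_j(z_j)|^2>0$. Its density is therefore bounded below on compact sets, uniformly in small $\eps$. So the second event has probability at least $c\ell$, which completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:any}}\label{sec:any}

We bound $\Delta_\eps$ in terms of the Fisher information of the killed Gaussian process. That information diverges logarithmically at $M$, so a very thin layer along $M$ is treated separately, by integration by parts.

Let $a=\sigma\sigma^*$ and $a_0(t)=a(\gamma(t))$. The generators of $X_\eps$ and $Y_\eps$ are
\[
L=\tfrac{\eps^2}2a:D^2+(b+\eps\Psi)\cdot\nabla,\qquad L_0=\tfrac{\eps^2}2a_0:D^2+b_0\cdot\nabla,
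\]
where $b_0=b(\gamma)+Db(\gamma)(x-\gamma)+\eps\Psi(\gamma)$. Double integrals are over $[0,T_*]\times D$ unless indicated otherwise.

Let $f$ be smooth with $|f|\le1$, vanishing near $\{T_*\}\times M$. Both laws give no mass to this set, so such functions suffice to compute $\Delta_\eps$. Let $u$ solve $(\partial_t+L)u=0$ with $u=f$ on the lateral boundary and at time $T_*$. Then $u\in C^{1,2}([0,T_*]\times\bar D)$, $|u|\le1$, and $u(0,X_\eps(0))=\E f(\Zc(X_\eps))$.

After the dilation $(t,x)\mapsto(t,x)/\eps^2$, both operators are uniformly parabolic with uniformly bounded Lipschitz coefficients. So the interior and boundary Schauder estimates \cite[Chapter IV]{LSU} hold there with uniform constants. In particular, $|\nabla u(0,\cdot)|\le C\eps^{-2}$ within distance $\eps^2/2$ of $X_\eps(0)$. The same is true of the corresponding solution for $L_0$.

Consequently, at a cost of $O(\eps)$, we may start both processes from a smooth density $G(0,\cdot)$, obtained by scaling a fixed bump function to the ball of radius $\eps^3$ about $X_\eps(0)$. Let $Y$ be the $L_0$-diffusion with this initial density, and $G(t,x)$ its density when killed on $M$. Then $\partial_tG=L_0^*G$, and $G=0$ on $M$. The weight $w=1+|x-\gamma(t)|^2/\eps^2$ satisfies
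\[
|(\partial_t+L_0)w|\le Cw,\qquad\E\sup_{t\le T_*}w(t,Y(t))^2\le C .
\]

Define the vector field
\[
V=G\,(b_0-b-\eps\Psi)-\tfrac{\eps^2}2\dv\bigl(G\,(a_0-a)\bigr).
\]
Taylor's formula gives
\begin{equation}\label{eq:V}
|V|\le C\eps^2wG+C\eps^3w^{1/2}|\nabla G| .
\end{equation}
By the maximum principle and the Schauder estimates, $G+|\nabla V|\le\eps^{-m}$ for some $m=m(d)$ and small $\eps$. For $\varphi\in C^{1,2}([0,T_*]\times\bar D)$, It\^o's formula and one integration by parts give
\begin{equation}\label{eq:ito}
\E\varphi(\Zc(Y))-\int_D(G\varphi)(0,x)\,dx=\iint G\,(\partial_t+L)\varphi+\iint V\cdot\nabla\varphi .
\end{equation}
Taking $\varphi=u$, we see that it remains to prove $|\iint V\cdot\nabla u|\le C\eps\sqrt{\log(1/\eps)}$.

Put $\delta=\eps^{m+1}$ and $\eta=\delta^2$. Let $\chi=\chi_0(\dist(x,M)/\delta)$, where $\chi_0$ is smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

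\begin{lemma}\label{lem:layer}
If $|\varphi|\le1$, then $|\iint\chi V\cdot\nabla\varphi|\le C\eps$.
\end{lemma}

\begin{proof}
We integrate by parts. On the support of $\chi$, the field $V$ differs from its value at the nearest boundary point by at most $2\delta\eps^{-m}=2\eps$. Therefore
\[
\Bigl|\iint\chi V\cdot\nabla\varphi\Bigr|\le\int_0^{T_*}\!\!\int_M|V|+\iint\bigl(|\nabla\chi||V|+\chi|\dv V|\bigr)\le C\int_0^{T_*}\!\!\int_M|V|+C\eps .
\]
The exit density of $Y$ on $[0,T_*]\times M$ is $\frac{\eps^2}2(a_0\mathbf n\cdot\mathbf n)|\nabla G|$, where $\mathbf n$ is the unit normal. By \eqref{eq:V} and ellipticity, the last integral is at most $C\eps\,\E\sup_tw(t,Y(t))^{1/2}\le C\eps$.
\end{proof}

\begin{lemma}\label{lem:fisher}
The quantity $\mathcal J^2=\eps^{-2}\iint|V|^2/(G+\eta)$ is at most $C\eps^2\log(1/\eps)$.
\end{lemma}

\begin{proof}
Let $\Lambda(s)=(s+\eta)\log(1+s/\eta)-s$. Then $\Lambda(0)=\Lambda'(0)=0$, $\Lambda''(s)=1/(s+\eta)$, and
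\[
0\le\Lambda(G)\le G\Lambda'(G)\le CG\log(1/\eps).
\]
The equation for $G$ yields
\[
\frac{\eps^2}2\,\frac{a_0\nabla G\cdot\nabla G}{G+\eta}=(L_0^*-\partial_t)\Lambda(G)+\bigl(\Lambda(G)-G\Lambda'(G)\bigr)\dv b_0 .
\]
Multiply by $w$ and integrate. Both $\Lambda(G)$ and its gradient vanish on $M$, so there are no lateral boundary terms, and
\[
\eps^2\iint\frac{w|\nabla G|^2}{G+\eta}\le C\log(1/\eps)\sup_t\int_DwG\,dx\le C\log(1/\eps).
\]
Now use \eqref{eq:V} and $\iint w^2G\le C$.
\end{proof}

To finish the proof, put
\[
\mathcal I^2=\eps^2\iint(1-\chi)(G+\eta)|\nabla u|^2 .
\]
Lemma~\ref{lem:layer} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:CS}
\Bigl|\iint V\cdot\nabla u\Bigr|\le C\eps+\mathcal I\mathcal J,\qquad\Bigl|\iint V\cdot\nabla(u^2)\Bigr|\le C\eps+2\mathcal I\mathcal J .
\end{equation}
We have $(\partial_t+L)u^2=\eps^2a\nabla u\cdot\nabla u$. Integrating this identity against $1-\chi$, which vanishes near $M$ and satisfies $|L^*(1-\chi)|\le C\delta^{-2}$, we get
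\[
\eps^2\eta\iint(1-\chi)|\nabla u|^2\le C\eta\delta^{-2}=C .
\]
The same identity, \eqref{eq:ito} with $\varphi=u^2$, and \eqref{eq:CS} show that $\eps^2\iint G|\nabla u|^2\le C(1+\mathcal I\mathcal J)$. Hence $\mathcal I^2\le C(1+\mathcal I\mathcal J)$. Since $\mathcal J\le1$ for small $\eps$, we conclude that $\mathcal I\le C$. The theorem follows from \eqref{eq:CS} and Lemma~\ref{lem:fisher}.\qed

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We choose the coefficients so that $X_\eps$ is essentially the image of $Y_\eps$ under a fixed diffeomorphism. Then $\Delta_\eps$ compares the exits of one Brownian motion through two nearby curves. The curves are built from mollified Brownian paths. They have about $\log(1/\eps)$ scales, and each scale carries some information about which curve was used.

Fix intervals $K_n=[s_n,s_n']$ with $0<s_1<s_1'<s_2<\dots<1$. Let $\chi_n$ be smooth, supported in $K_n$, with $0\le\chi_n\le1$, and equal to $1$ on an open interval $K_n'$. Choose $\kappa_n>0$ so small that $\chi=\sum\kappa_n\chi_n$ is smooth and
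\[
\Xi(x)=\Bigl(x_1,\frac{x_2}{1+\chi(x_1)x_2}\Bigr),\qquad|x_2|\le1/2,
\]
extends to a diffeomorphism of $\R^2$ equal to the identity outside a compact set. Put $\sigma=(D\Xi)^{-1}$ and $b=\sigma e_1$. Near the axis $\{x_2=0\}$ we have $b=(1,\chi'(x_1)x_2^2)$, and on it $\sigma=I$. Hence
\[
Y_\eps(t)=(t+\eps W_1(t),\ \eps W_2(t)).
\]
By It\^o's formula, $d\Xi(X_\eps)=(e_1+O(\eps^2))dt+\eps\,dW$. By Girsanov's theorem, the path laws of $\Xi(X_\eps)$ and $Y_\eps$ on $[0,1]$ are at distance $O(\eps)$.

Inside $Q=(-1,2)\times(-\frac12,\frac12)$, our domain will coincide with $\{x_2<g(x_1)\}$. Here $g$ is smooth on $[-2,2]$, $0\le g\le1/4$, and $g(0)>0$. Let $\tau[g]$ be the first time when $Y_\eps$ meets the graph of $g$. For an interval $I\subset(0,1)$, define the pseudometric
\[
d_I(g,\tilde g)=\sup_{A\subset I}\bigl|\Pp\{\tau[g]\in A\}-\Pp\{\tau[\tilde g]\in A\}\bigr| .
\]
The map $\Xi$ takes the graph of $g$ to that of $g^*=g/(1+\chi g)$. Both processes leave $Q$ before time $1$ with probability $O(\eps)$. Therefore, with $C$ independent of $g$,
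\begin{equation}\label{eq:reduce}
\Delta_\eps\ge d_I(g,g^*)-C\eps .
\end{equation}

Let $\Phi_0=0$. For $n\ge1$, let $\Phi_n$ be smooth and nonincreasing, equal to $1$ on $(-\infty,s_n']$ and to $0$ on $[s_{n+1},\infty)$. Put $\varphi_n=\Phi_n-\Phi_{n-1}$. We shall take
\[
g=\sum_n\eps_n\varphi_nh_n,
\]
with $1/8\ge\eps_1>\eps_2>\cdots$ and smooth functions $h_n:[-2,2]\to[1/3,2]$.

Suppose that the first $n-1$ terms have been chosen. From now on constants may depend on $n$ and on these terms. Fix $I=(t_1,t_2)$ with $\bar I\subset K_n'$, and write
\[
g_h=\sum_{i<n}\eps_i\varphi_ih_i+\eps\varphi_nh .
\]
We claim that for every small $\eps$ there is a smooth $h:[-2,2]\to[1/3,2]$ such that
\begin{equation}\label{eq:step}
\|\eps\varphi_nh\|_{C^n}\le C\eps^{1/2},\qquad d_I(g_h,g_h^*)\ge c\,\eps\sqrt{\log(1/\eps)} .
\end{equation}

This claim implies the theorem. Later terms do not change $g$ on $[-2,s_n']$. So, whatever they are, they change $d_I(g,g^*)$ by at most $C\eps$. By \eqref{eq:reduce} and \eqref{eq:step}, we can choose $\eps_n$ so small that $\|\eps_n\varphi_nh_n\|_{C^n}\le2^{-n}$ and
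\[
\Delta_{\eps_n}\ge n\,\omega(\eps_n)\,\eps_n\sqrt{\log(1/\eps_n)} .
\]
The resulting $g$ is $C^\infty$.

To prove the claim, we choose $h$ at random. Let $B$ be a Brownian motion on $[-3,\infty)$, independent of $W$, with $B(-3)=1$. The event
\[
\Gc=\{1/2\le B\le2\text{ on }[-3,3]\}
\]
has positive probability. Let $B^\eps$ be the convolution of $B$ with a smooth probability density supported in $[-1,1]$, rescaled to width $\eps^{1/(2n)}$. On $\Gc$, for $\theta\in[0,1]$, define
\[
h^\theta=\frac1{B^\eps+\theta\chi_n},\qquad g^\theta=g_{h^\theta},\qquad\tau^\theta=\tau[g^\theta].
\]
Each $h^\theta$ takes values in $[1/3,2]$ and satisfies the first bound in \eqref{eq:step}.

Since $1/g^*=1/g+\chi$ where $g>0$, we have $(g^\theta)^*=g^{\theta+\kappa_n\eps}$ outside $K_1\cup\dots\cup K_{n-1}$. On that union, both functions exceed a positive constant independent of $\eps$. Hence
\begin{equation}\label{eq:chain}
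d_I\bigl((g^\theta)^*,g^{\theta+\kappa_n\eps}\bigr)\le C\eps .
\end{equation}

The next lemma, proved in Section~\ref{sec:aux}, shows that $\theta$ can be estimated from $B$ and $\tau^\theta$. Put
\[
\eta=\eps^{1/(6n)},\qquad N=\log(1/\eta),\qquad S(t)=\int_\eta^1\frac{B(t)-B(t-s)}{s^{3/2}}\,ds .
\]
We say that $U=O_\Pp(u_\eps)$ on an event $\mathcal H$ if $\limsup_{\eps\to0}\sup_\theta\Pp(\mathcal H\cap\{|U|>Ku_\eps\})$ tends to $0$ as $K\to\infty$.

\begin{lemma}\label{lem:stat}
There is $\mu>0$ such that, with $\psi(x)=\mu(1+x^4)^{-1/2}$,
\[
S(\tau^\theta)=N\psi\bigl(B(\tau^\theta)+\theta\bigr)+O_\Pp(\sqrt N)\qquad\text{on }\Gc\cap\{\tau^\theta\in I\}.
\]
\end{lemma}

We have $g^0\ge\eps/3$ on $[-2,s_n']$ and $g^0\le2\eps$ on $K_n$. Considering paths with $W_2<1/4$ on $[0,t_1]$ and $W_2(\frac{t_1+t_2}2)>2$, we see that $\Pp(\Gc\cap\{\tau^0\in I\})\ge3c_0$ for some $c_0>0$ and all small $\eps$. Choose $K$ so large that the error in Lemma~\ref{lem:stat} exceeds $K\sqrt N$ with probability at most $c_0$, for all $\theta$ and small $\eps$. The set
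\[
A=\{t\in I:\ |S(t)-N\psi(B(t))|\le K\sqrt N\}
\]
depends only on $B$, and $\Pp(\Gc\cap\{\tau^0\in A\})\ge2c_0$.

On $[1/2,3]$ we have $\psi'\le-c_1<0$. Therefore $\Pp(\Gc\cap\{\tau^\theta\in A\})\le c_0$ whenever $3K/(c_1\sqrt N)\le\theta\le1$. Let $m$ be the least integer such that $m\kappa_n\eps\ge3K/(c_1\sqrt N)$. Conditioning on $B$, we find a realization in $\Gc$ for which $d_I(g^0,g^{m\kappa_n\eps})\ge c_0$. By the triangle inequality, there is $\theta=i\kappa_n\eps$, $0\le i<m$, with
\[
d_I(g^\theta,g^{\theta+\kappa_n\eps})\ge c_0/m\ge c\,\eps\sqrt N .
\]
Together with \eqref{eq:chain}, this gives \eqref{eq:step} for $h=h^\theta$.\qed

\section{Proof of Lemmas~\ref{lem:mall} and~\ref{lem:stat}}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:mall}]
After an affine change of variables, the components of $U_0$ are Wiener integrals $W(e_i)$ of orthonormal functions $e_i$. Let $D_i$ be the Malliavin derivative in the direction $e_i$. Put $R=U_\eps-U_0$ and $A_{il}=D_lR_i$. Let $\chi$ be a smooth function of $A$ with values in $[0,1]$, equal to $1$ for $|A|\le1/4$ and to $0$ for $|A|\ge1/2$. Then $\E(1-\chi)=O(\eps^2)$.

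For $s\in[0,1]$, the vector $v=\chi\,(I+sA)^{-1}R$ is $O(\eps)$ in $\mathbb D^{1,2}$. If $f\in C^1_b$ and $|f|\le1$, the chain rule and integration by parts give
\[
\frac d{ds}\E\,\chi f(U_0+sR)=\E\sum_lv_lD_l\bigl[f(U_0+sR)\bigr]=\E f(U_0+sR)\sum_l\bigl(v_lW(e_l)-D_lv_l\bigr).
\]
The right side is $O(\eps)$ uniformly in $f$ and $s$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stat}]
We work on $\Gc\cap\{\tau^\theta\in I\}$. Brownian and Bessel paths are locally H\"older with exponent $0.45$, with constants that are $O_\Pp(1)$.

The process $\zeta=B+\theta+iW_2$ is a planar Brownian motion, and $\im\zeta^2=2(B+\theta)W_2$. By conformal invariance, for $t\ge t_1$,
\[
\zeta^2(t)=\zeta^2(t_1)+\beta(C_t),\qquad C_t=4\int_{t_1}^t|\zeta(s)|^2ds,
\]
where $\beta$ is a planar Brownian motion independent of the past at time $t_1$. On $\Gc$ we have $dC_t/dt\ge1$ up to time $3$.

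We first remove the mollification. On a fixed neighborhood of $\bar I$, with probability tending to $1$, the process $Y_\eps$ is on the graph of $g^\theta$ exactly when
\[
\bigl(B^\eps(t+\eps W_1(t))+\theta\bigr)W_2(t)=1,
\]
and the left side differs from $\frac12\im\zeta^2(t)$ by less than $\eta$. Since $W_2(t_1)$ has a bounded density and $\tau^\theta>t_1$, the quantity $2-\im\zeta^2(t_1)$ is positive and bounded away from zero in probability.

Let $\tau$ be the first time after $t_1$ when $\im\zeta^2=2$. With probability tending to $1$, both $\tau$ and $\tau^\theta$ lie between the passage times of $\im\zeta^2$ through the levels $2\pm2\eta$. The Brownian motion $\im\beta$ takes time $O_\Pp(\eta^2)$ to go from the lower level to the upper one. Thus $\tau-\tau^\theta=O_\Pp(\eta^2)$, and
\[
S(\tau)-S(\tau^\theta)=O_\Pp(\eta^{-1/2}\eta^{0.9}),\qquad B(\tau)-B(\tau^\theta)=O_\Pp(\eta^{0.9}).
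\]
It therefore suffices to prove the lemma with $\tau$ in place of $\tau^\theta$.

We use Williams' theorem \cite[Chapter VII, Corollary 4.6]{RY}: Brownian motion reversed from its first passage through a level is a three-dimensional Bessel process run until a last passage time. Since $\re\beta$ is independent of $\im\beta$, on an extended probability space we have
\[
\beta(C_\tau)-\beta(C_\tau-u)=R(u),\qquad0\le u\le C_\tau .
\]
Here $\re R$ is a Brownian motion and $\im R$ is an independent three-dimensional Bessel process, both started at $0$ and defined for all $u\ge0$.

Let $c=4|\zeta(\tau)|^2$. This number lies in a fixed compact subset of $(0,\infty)$. For $s\le\tau-t_1$ we have
\begin{gather*}
C_\tau-C_{\tau-s}=cs+O_\Pp(1)s^{1.45},\\
\zeta^2(\tau)-\zeta^2(\tau-s)=2\zeta(\tau)\bigl(\zeta(\tau)-\zeta(\tau-s)\bigr)+O_\Pp(1)s^{0.9}.
\end{gather*}
Consequently,
\[
B(\tau)-B(\tau-s)=\re\frac{R(cs)}{2\zeta(\tau)}+O_\Pp(1)s^{0.6}.
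\]
Since $\tau-t_1$ is bounded away from zero in probability, this holds uniformly in $0<s\le1$. Integrating, we get
\[
S(\tau)=\re\Bigl[\frac{|\zeta(\tau)|}{\zeta(\tau)}\int_{c\eta}^cu^{-3/2}R(u)\,du\Bigr]+O_\Pp(1).
\]

By Brownian scaling, changing the limits of integration to $\eta$ and $1$ costs $O_\Pp(1)$. The integral then becomes $\int_0^Ne^{t/2}R(e^{-t})\,dt$. Its integrand is a Lipschitz function of a stationary four-dimensional Ornstein--Uhlenbeck process, so its covariances decay exponentially. Hence the integral is $i\mu N+O_\Pp(\sqrt N)$, where $\mu=\E\im R(1)>0$.

Finally, $\zeta(\tau)=x+i/x$ with $x=B(\tau)+\theta$. Therefore $\re\bigl(i|\zeta(\tau)|/\zeta(\tau)\bigr)=(1+x^4)^{-1/2}$, which proves the lemma.
\end{proof}

\end{document}
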